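\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def \be{\beta}
\def \dl{\delta}
\def \si{\sigma}
\def \vt{\vartheta}
\def \vk{\varkappa}
\def \cG{{\cal G}}
\def \cS{{\cal S}}
\def \cK{{\cal K}}
\def \cN{{\cal N}}
\def \dd{{\rm d}}
\def \Tr{{\rm Tr}\,}
\def \re{{\rm Re}\,}
\def \im{{\rm Im}\,}
\def \hf{\tfrac12}

\begin{document}
\title{{\bf UNIFORM ASYMPTOTICS}\\
{\bf OF THE TRANSVERSE CORRELATOR}\\
{\bf OF XX HEISENBERG RING}\\
{\bf AND RANDOM WALKS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The equal-time transverse correlator of the periodic $XX$
chain in a field $|h|<1$ is expressed through Jacobi theta functions,
with an explicit amplitude and a relative error $O(m^{-1/4})$ at
distance $m$. The error is uniform over all temperatures and all chain
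lengths $M\ge 2m$. The formula joins the ground-state power law to the
thermal exponential decay, and proves the free-boson prediction on the
torus. It is applied to the enumeration of random turns vicious walkers
on a ring when the number of walkers is not fixed.
\end{abstract}

\leftline{\emph{{\bf Keywords:}} XX Heisenberg Magnet; Toeplitz
Determinants; Random Walks.}

\section{Introduction}

In Fisher's {\it random turns} model \cite{fish}, one walker makes a
step at each tick of a clock, and two walkers never share a site. The
paths of these {\it vicious walkers} are generated by the $XX$
Hamiltonian $H_0$ \cite{bog}. Bogoliubov and Malyshev \cite{bm1}
obtained determinantal formulas for the two-point correlators by path
integration. They observed that the trace
$\Tr(\si^+_{m+1}e^{-\lambda H_0}\si^-_1)$ generates walks with an
arbitrary number of {\it virtual} walkers, and expanded it formally in
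the two lowest orders. The path counts in Ref.~\cite{bm2} rest on the
same truncation, which has no error estimate.

Up to normalization, this trace is the static transverse correlator.
Its determinantal representations go back to Ref.~\cite{lsm} (see
\cite{ikk} for a finite ring), and its asymptotics is known in several
separate regimes. On the infinite chain it decays as $m^{-1/2}$ in the
ground state \cite{mc,ov2,ia}, and exponentially at a fixed positive
temperature \cite{bmc,gks,giz}. The ground state of a finite ring at
$h=0$ was treated in Ref.~\cite{ov1}. At low temperature on the infinite
chain, the conformal expression was derived, for the more general $XXZ$
model, by summing the dominant thermal form factors \cite{dgk}. When the
distance, the length and the inverse temperature are comparable, one
expects the correlator of a compact boson on a torus \cite{dsz}. A
theorem of this kind is available for the critical two-dimensional
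Ising model \cite{bi}. We know of no such theorem for the $XX$ chain,
and of no estimate that is uniform across these regimes.

In the present paper a single asymptotic formula is proved, valid at all
temperatures and all ring lengths. It then gives the asymptotics of the
numbers of walks, with all the virtual walkers taken into account. We
compare the correlator with a determinant that can be factorized by the
elliptic Cauchy formula of Frobenius \cite{fr}, which was used for Ising
form factors in Ref.~\cite{il}. The two Fermi points are separated as in
Basor's localization method \cite{bas}. Anisotropy and time dependence
are not treated.

\section{The problem}

The periodic $XX$ chain of $M$ sites has the Hamiltonian
\[
H=H_0-\frac h2\sum_{n=1}^M\si^z_n\,,\qquad
H_0=-\frac12\sum_{n=1}^M
\bigl(\si^+_n\si^-_{n+1}+\si^-_n\si^+_{n+1}\bigr)\,.
\]
We fix the field $h=\cos k_F$, $0<k_F<\pi$. Unless stated otherwise, the
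positive constants $C$, $c$, and those in the $O$-symbols, depend on $h$
only. The correlator in question is
\begin{equation}
\cG(m)\equiv Z^{-1}\Tr\bigl(\si^x_1\si^x_{m+1}e^{-\be H}\bigr)
=2Z^{-1}\Tr\bigl(\si^+_{m+1}e^{-\be H}\si^-_1\bigr)\,,\quad
Z\equiv\Tr e^{-\be H}.
\label{G}
\end{equation}
Since $\cG(m)=\cG(M-m)$, we assume $m\le M/2$.

We recall its determinantal form. After the Jordan--Wigner map
$\si^+_n=(\prod_{j<n}\si^z_j)c_n$, $\si^z_j=1-2c_j^\dagger c_j$, the
Hamiltonian in the sector of fermion parity $s=\pm$ is
\[
H^s=\sum_{k\in\Lambda_s}(h-\cos k)(n_k-\hf)\,,\qquad
\Lambda_s=\{k\in(-\pi,\pi]:e^{iMk}=-s\}\,,
\]
where $n_k$ are the occupation numbers and $c_{M+1}=-sc_1$. For a
$2\pi$-periodic symbol $\phi$ define
\[
L(\phi)_{jl}=\frac1M\sum_{k\in\Lambda_s}\phi(k)e^{ik(j-l)}\,,\qquad
D_n(\phi)=\det\bigl(L(\phi)_{jl}\bigr)_{1\le j,l\le n}\,.
\]
The $M\times M$ matrices $L$ satisfy $L(\phi\psi)=L(\phi)L(\psi)$. We
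write $D^s_n$ when the sector has to be shown. The physical symbol is
\[
a(k)=e^{ik}f(k)\,,\qquad f(k)=\tanh\tfrac\be2(\cos k-h)\,.
\]
The operators $O_j=(c^\dagger_j-c_j)(c^\dagger_{j+1}+c_{j+1})$,
$1\le j\le M$, commute and square to unity. One has
$\si^x_1\si^x_{m+1}=O_1\cdots O_m$, and the projector on the sector $s$
is $\hf(1+O_1\cdots O_M)$. By Wick's theorem, the thermal average of $n$
consecutive $O_j$ with respect to $H^s$ is $D_n^s(a)$. Hence, with
$Z^s=\Tr e^{-\be H^s}$,
\begin{equation}
Z\cG(m)=\frac12\sum_{s}Z^s\bigl(D^s_m(a)+D^s_{M-m}(a)\bigr)\,,\quad
Z=\frac12\sum_sZ^s\bigl(1+D^s_M(a)\bigr)\,.
\label{sectors}
\end{equation}
Pairing $k$ with $-k$ shows that
$D_M(a)=\prod_{k\in\Lambda_s}a(k)\ge0$.

To state the answer, we introduce the correlation length $\xi$, a
multiple $b$ of it, and the amplitude $A$:
\begin{gather}
\frac1\xi=-\int_{-\pi}^{\pi}\log|f(k)|\,\frac{\dd k}{2\pi}\,,\qquad
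b=\frac{\pi\xi}2\,,\label{xi}\\
A(\be)=\frac{\sqrt\xi}2\,
\exp\sum_{j\ge1}\ell_j\bigl(j\ell_j-2\cos jk_F\bigr)\,,\quad
\ell_j=\int_{-\pi}^{\pi}\cos jk\,\log\frac{f(k)}{\cos k-h}\,
\frac{\dd k}{2\pi}\,.\nonumber
\end{gather}
The Jacobi functions $\theta_j(z|\tau)$ have the nome $e^{i\pi\tau}$. We
put
\begin{align}
E(x)&=\frac M\pi\,\frac{\theta_1(\pi x/M\,|\,ib/M)}{\theta_1'(0\,|\,ib/M)}
=e^{-\frac{\pi x^2}{Mb}}\,\frac b\pi\sinh\frac{\pi x}b\,
\prod_{r\ge1}\Bigl(1-\frac{\sinh^2(\pi x/b)}{\sinh^2(\pi rM/b)}\Bigr),
\label{E}\\
\Theta(x)&=\sum_{p\in\mathbb Z}e^{-\frac{\pi(x-pM)^2}{2Mb}}\,,\qquad
\frac{\Theta(x)}{\Theta(0)}=
\frac{\theta_3(\pi x/M\,|\,2ib/M)}{\theta_3(0\,|\,2ib/M)}\,,
\label{Theta}
\end{align}
and $\Phi(m)=E(m)^{-1/2}\,\Theta(m)/\Theta(0)$. The letter $G$ denotes
the Barnes function.

\begin{theorem}
There are constants $m_0$ and $C$, depending only on $h\in(-1,1)$, such
that for all $\be>0$, $m\ge m_0$ and $M\ge2m$,
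\begin{equation}
\Bigl|\frac{\cG(m)}{A(\be)\,\Phi(m)}-1\Bigr|\le C\,m^{-1/4}\,.
\label{main}
\end{equation}
As $\be\to\infty$, one has $b=\be\sin k_F+O(\be^{-1})$ and
\[
A(\be)=A_\infty+O(\be^{-2/7})\,,\qquad
A_\infty=(2\sin k_F)^{1/2}\,G(\hf)^2\,G(\tfrac32)^2\,.
\]
\end{theorem}

The exponents $1/4$ and $2/7$ are not claimed to be optimal. If
$M\to\infty$ with $m/M\to x\in(0,1)$ and
$\be\sin k_F/M\to y\in(0,\infty)$, the Theorem gives the torus formula
\begin{equation}
\sqrt M\,\cG(m)\;\longrightarrow\;A_\infty\Psi(x,y)\,,\qquad
\Psi(x,y)\equiv
\Bigl(\frac{\pi\theta_1'(0|iy)}{\theta_1(\pi x|iy)}\Bigr)^{1/2}
\frac{\theta_3(\pi x|2iy)}{\theta_3(0|2iy)}\,.
\label{torus}
\end{equation}
The function $\Phi(m)$ tends to $(\frac b\pi\sinh\frac{\pi m}b)^{-1/2}$
as $M\to\infty$, and to $(\frac M\pi\sin\frac{\pi m}M)^{-1/2}$ as
$\be\to\infty$. The Gaussian factors in (\ref{E}) and (\ref{Theta})
cancel in $\Phi$, and the remaining product and series show that
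\begin{gather}
\Phi(m)\ge\Bigl(\frac b\pi\sinh\frac{\pi m}b\Bigr)^{-1/2}
\ge c\,\mu^{-1/2}e^{-m/\xi}\,,\qquad \mu\equiv\min(m,b)\,,
\label{lower}\\
\Phi(m)=2\xi^{-1/2}\bigl(e^{-m/\xi}+e^{-(M-m)/\xi}\bigr)
\bigl(1+O(e^{-2m/\xi})\bigr)\,,\qquad m\ge b\,.
\label{far}
\end{gather}

The statement about $b$ is elementary. Change the variable to
$y=\cos k-h$ in (\ref{xi}) and expand the Jacobian at $y=0$. Its linear
term drops out by parity, and
$-\int_{\mathbb R}\log|\tanh(\be y/2)|\,\dd y=\pi^2/(2\be)$. This gives
$1/\xi=\pi/(2\be\sin k_F)+O(\be^{-3})$. The rest of the Theorem is
proved in the next three sections.

\section{The elliptic determinant}\label{s:ell}

In this section $b>0$ is a free parameter. For $0\le\eta<1$ put
\[
g_\eta(x)=\frac{\pi e^{-\pi\eta x/b}}{b\sinh(\pi x/b)}\,,\quad
\vk=\pi\prod_{r\ge1}\tanh^2(\pi rb)\,,\quad
\chi(k)=\frac1\vk\sum_{d\in\mathbb Z}g_0(d+\hf)\,e^{-ikd}\,.
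\]
We study the model symbol
\[
a_0(k)=\chi(k-k_F)\,\chi(k+k_F)\equiv e^{ik}f_0(k)\,.
\]
Poisson summation for the function $g_0(x)\sin kx$ gives, for
$|\im k|<\pi/b$,
\begin{equation}
ie^{-ik/2}\chi(k)=\frac\pi\vk\Bigl[\tanh\frac{bk}2+\sum_{r\ge1}(-1)^r
\Bigl(\tanh\frac{b(k+2\pi r)}2+\tanh\frac{b(k-2\pi r)}2\Bigr)\Bigr].
\label{chi}
\end{equation}
Thus for large $b$ the function $f_0$ is close to $f$ with the
dispersion linearized at $\pm k_F$.

Fix the sector $s$, and define
\[
\omega=-se^{ik_FM},\quad
S_\eta(x)=\sum_{p\in\mathbb Z}\omega^pg_\eta(x+pM)\,,\quad
\vt(x)=\sum_{p\in\mathbb Z}(-\bar\omega)^pe^{-\frac{\pi(x-pM)^2}{Mb}}\,.
\]
By the triple product formula, $\vt(0)>0$ and all zeros of $\vt$ have
$\re x\in M/2+M\mathbb Z$. We have
\begin{equation}
S_\eta(x)=\frac{\vt(x+\eta M/2)}{\vt(\eta M/2)\,E(x)}\,.
\label{szego}
\end{equation}
Indeed, both sides have simple poles on $M\mathbb Z+ib\mathbb Z$, with
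residue $1$ at the origin. Both are multiplied by $\bar\omega$ under
$x\to x+M$, and by $-e^{-i\pi\eta}\ne1$ under $x\to x+ib$. Their
difference is therefore bounded and entire, and it vanishes. For the
kernel (\ref{szego}), the Frobenius formula \cite{fr} reads
\begin{equation}
\det\bigl(S_0(x_i-y_j)\bigr)_{1\le i,j\le n}=
\frac{\vt\bigl(\sum_i(x_i-y_i)\bigr)}{\vt(0)}\,
\frac{\prod_{i<j}E(x_i-x_j)E(y_j-y_i)}{\prod_{i,j}E(x_i-y_j)}\,.
\label{frob}
\end{equation}

Divide the ring into the arcs $P=\{1,\dots,n\}$ and
$Q=\{n+1,\dots,M\}$, and set $\eta=n/M$. For integers
$d\notin M\mathbb Z$ define the positive, even, $M$-periodic function
\[
\rho(d)=\frac{E(d)^2}{E(d-\hf)E(d+\hf)}\,.
\]
Let $u_j$ be the product of $\rho(j-j')$ over all $j'$ in the arc not
containing $j$. For $j$ and $j'$ in different arcs put
\[
\cS_{jj'}=\vk^{-1}\sqrt{u_ju_{j'}}\;e^{ik_F(j-j')}S_\eta(j-j')\,.
\]
Finally, let
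\[
\Xi_n=\prod_{l\in P}u_l^{-1}=\Xi_{M-n}\,,\qquad
\Delta_n=\det\bigl(1+\cS_{PQ}\,\bar\cS_{QP}\bigr)\,,
\]
where the bar is entrywise conjugation, and $\Xi_M=\Delta_M=1$.

\begin{lemma}\label{l:exact}
For $1\le n\le M$,
\[
D_n(a_0)=\frac{|\vt(n/2)|^2}{\vt(0)^2}\;\Xi_n\,\Delta_n\,.
\]
\end{lemma}

\begin{proof}
The product $\prod_{d=0}^{M-1}E(x+d)$ has the same zeros and multipliers
as $\theta_1(\pi x|ib)$, so the two are proportional. Consequently
\begin{equation}
E(\hf)^{-2}\prod_{d=1}^{M-1}\rho(d)=
\Bigl(\frac{\pi\theta_1'(0|ib)}{\theta_2(0|ib)}\Bigr)^2=\vk^2\,.
\label{kappa}
\end{equation}
Let $L^\pm=L(\chi(\cdot\mp k_F))$ and ${\sf C}_{jl}=S_0(j-l+\hf)$.
Summation over $\Lambda_s$ gives
$L^+_{jl}=\vk^{-1}e^{ik_F(j-l)}{\sf C}_{jl}$ and $L^-=\bar L^+$. By
(\ref{frob}) and (\ref{kappa}),
\begin{equation}
\det L^+_{PP}=\frac{\vt(n/2)}{\vt(0)}\,\Xi_n^{1/2}\,,\qquad
\Xi_n=\bigl(\vk E(\hf)\bigr)^{-2n}
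\prod_{i,j\in P,\ i\ne j}\rho(i-j)\,.
\label{Xi}
\end{equation}
This settles the case $n=M$. For $n<M$ the determinant (\ref{Xi}) is
nonzero, and $L(a_0)_{PP}=L^+_{PP}L^-_{PP}+L^+_{PQ}L^-_{QP}$. It remains
to evaluate
\begin{equation}
\det\bigl(1+(L^+_{PP})^{-1}L^+_{PQ}\,L^-_{QP}(L^-_{PP})^{-1}\bigr)\,.
\label{cross}
\end{equation}
Put $F_\pm(y)=\prod_{j\in P}E(y-j)/E(y-j\pm\hf)$. Cramer's rule,
(\ref{frob}) and (\ref{szego}) give, for $l\in P$ and $q\in Q$,
\[
({\sf C}_{PP}^{-1}{\sf C}_{PQ})_{lq}=-S_\eta(l-q)\frac{F_-(q)}{F_-'(l)}\,,
\qquad
({\sf C}_{QP}{\sf C}_{PP}^{-1})_{ql}=S_\eta(q-l)\frac{F_+(q)}{F_+'(l)}\,.
\]
Here $F_+(q)F_-(q)=u_q$ and, by (\ref{kappa}),
$F_+'(l)F_-'(l)=-\vk^2/u_l$. A diagonal similarity transformation
therefore turns (\ref{cross}) into $\Delta_n$.
\end{proof}

\begin{lemma}\label{l:asym}
Let $m$ be large, $M\ge2m$, $b\ge m^{7/8}$ and $n\in\{m,M-m\}$. Then
\[
\Xi_n=\frac{G(\hf)^2G(\frac32)^2}{E(m)^{1/2}}\bigl(1+O(m^{-1})\bigr)\,,
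\qquad \Delta_n=(2\sin k_F)^{1/2}+O(m^{-1/4})\,.
\]
\end{lemma}

\begin{proof}
We write $\|x\|={\rm dist}(x,M\mathbb Z)$, and note that
$\mu\ge m^{7/8}$ and $\vk=\pi+O(e^{-2\pi b})$.

{\it The product $\Xi$.} It follows from (\ref{E}) that
\begin{equation}
-(\log E)''(x)=\frac{2\pi}{Mb}+\sum_{p\in\mathbb Z}g_0(x+pM)^2\,.
\label{logE}
\end{equation}
Write $E(x)=xe^{w(x)}$. Then $w$ is even, $w(0)=0$, and (\ref{logE})
gives $w''=O(\mu^{-2})$ and $w''''=O(\mu^{-4})$ for $|x|\le M/2$. Let
$\nabla_yw(x)=w(x+y)+w(x-y)-2w(x)$. By (\ref{Xi}),
\[
\Xi_m=\Bigl(\frac\pi\vk\Bigr)^{2m}
\Bigl[\det\Bigl(\frac1{\pi(i-j+\frac12)}\Bigr)_{1\le i,j\le m}\Bigr]^2
\exp\Bigl(-\sum_{i,j=1}^m\nabla_{1/2}w(i-j)\Bigr).
\]
The Cauchy determinant here equals
\[
\frac{G(\hf)G(\frac32)\,G(m+1)^2}{G(m+\hf)\,G(m+\frac32)}
=G(\hf)G(\tfrac32)\,m^{-1/4}\bigl(1+O(m^{-1})\bigr)\,.
\]
Further, $\nabla_{1/2}w=\frac14\nabla_1w+O(\mu^{-4})$ at the points
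involved, and $\sum_{i,j}\nabla_1w(i-j)=2w(m)$. Since
$m^2\mu^{-4}\le m^{-3/2}$, the first assertion follows.

{\it The kernel.} For $y>0$, with $t=2\pi y/b$ and
$\nu_\pm=\pi(1\pm\eta)/b$, we have
\[
g_\eta(\pm y)=\pm\frac{2\pi}b\,e^{-\nu_\pm y}
\Bigl(1+\frac1{e^t-1}\Bigr).
\]
Hence
\begin{equation}
\Bigl|g_\eta(\pm y)\mp\frac1y\Bigr|\le\frac{2\pi}b\,,\qquad
|g_\eta'(\pm y)|\le\frac2{y^2}+\frac{2\pi}b\,\nu_\pm e^{-\nu_\pm y}\,.
\label{gbounds}
\end{equation}
We claim that
\begin{equation}
S_\eta(x)=x^{-1}+O(\mu^{-1})\,,\qquad 0<|x|\le M/2\,.
\label{Sbound}
\end{equation}
By (\ref{gbounds}), we may put $x=0$ in the terms with $p\ne0$, at a
total cost $O(1/M+1/b)$. Their sum is then
\[
\sum_{p\ge1}(\omega^p-\bar\omega^p)\,g_\eta(pM)+
\sum_{p\ge1}\bar\omega^p\bigl(g_\eta(pM)+g_\eta(-pM)\bigr)\,.
\]
The first sum is $O(1/M)$ by Abel summation, because $yg_\eta(y)$
decreases from $1$ and the partial sums of $\sum p^{-1}\sin p\varphi$
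are uniformly bounded. In the second sum the $p$-th term is at most
$\frac{2\pi}be^{-\pi p(M-n)/b}$ in modulus, so this sum is at most
$2/(M-n)\le2/m$. This proves (\ref{Sbound}).

{\it The weights.} The quantity $\log\rho(d)$ is the integral of
(\ref{logE}) against the function $(\hf-|x-d|)_+$. Thus
\begin{align}
0<\log\rho(d)-\frac\pi{2Mb}&\le\frac C{\|d\|^2}\,,\label{rho1}\\
\log\rho(d)&=\log\frac{d^2}{d^2-\frac14}+O(\mu^{-2})\,,\qquad
1\le d\le M/2\,.\label{rho2}
\end{align}
In particular $1\le u_j\le C$. If $j$ is the $i$-th site from an end of
its arc and $i\le\lceil m/2\rceil$, then
\begin{equation}
u_j=\hat u_i\bigl(1+O(\mu^{-1})\bigr)\,,\qquad
\hat u_i\equiv\prod_{d\ge i}\frac{d^2}{d^2-\frac14}\,.
\label{u}
\end{equation}
To see this, use (\ref{rho2}) for the factors with $d\le\mu/4$ and
(\ref{rho1}) for the others.

{\it The determinant $\Delta$.} Interchanging the two factors in
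$\Delta_n$ shows that an exchange of $P$ and $Q$ conjugates it. A
rotation of the labels does not change it, since a shift of either index
by $M$ multiplies $\cS_{jj'}$ by $-s$. So for both values of $n$ it
suffices to consider $\det(1+\cK)$, where
\[
\cK=\cS_{IJ}\bar\cS_{JI}=\vk^{-2}\sum_{q\in J}e^{-2ik_Fq}\,u_q\,x_qy_q^T\,,
\qquad I=\{1,\dots,m\},\quad J=\{m+1,\dots,M\}.
\]
The vectors in this sum have the components
\[
x_q(l)=\sqrt{u_l}\,e^{ik_Fl}S_\eta(l-q)\,,\qquad
y_q(l)=\sqrt{u_l}\,e^{ik_Fl}\,\overline{S_\eta(q-l)}\,,\qquad l\in I\,.
\]
Let $d_q$ be the distance from $q$ to $I$ on the ring. Put
$R=\lfloor m^{1/4}\rfloor$ and $\varepsilon=\sqrt m/\mu\le m^{-3/8}$. By
(\ref{Sbound}), the Euclidean norms of $x_q$ and $y_q$ are
$O(d_q^{-1/2}+\varepsilon)$.

Consider first the interval of $q$ on which $d_q>R$. There these norms
are $O(R^{-1/2})$. The total variation of $u_q$ is $O(1/R)$, by
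(\ref{rho1}) and the identity $u_{q+1}/u_q=\rho(q)/\rho(q-m)$. To bound
the variation of $x_q$, take the $p$-th term of $S_\eta$, and let $r$ be
the distance from $q$ to $I+pM$ on the line. By (\ref{gbounds}), the
increment of this term from $q$ to $q+1$ has norm at most
\[
Cr^{-3/2}+C\sqrt m\,b^{-1}\sum_\pm\nu_\pm e^{-\nu_\pm(r-1)}\,.
\]
As $q$ and $p$ vary, each $r>R$ occurs at most twice. The total
variation of $x_q$ is therefore $O(R^{-1/2}+\varepsilon)=O(R^{-1/2})$,
and the same holds for $y_q$. The partial sums of $e^{-2ik_Fq}$ are
bounded by $1/\sin k_F$. Abel summation now shows that this part of
$\cK$ has trace norm $O(1/R)$.

For the remaining terms, embed $\ell^2(I)$ in
$\ell^2(\mathbb N)\oplus\ell^2(\mathbb N)$ by numbering each half of $I$
from the corresponding end of $I$. Define
\[
z_r(i)=\frac{\sqrt{\hat u_i\hat u_r}\;e^{-ik_F(i+r-1)}}{\pi(i+r-1)}\,,
\qquad \cK_\infty=-\sum_{r\ge1}z_rz_r^T\,.
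\]
By the same Abel summation, this series converges in trace norm, and its
tail $r>R$ is $O(1/R)$. Let $q=m+r$ with $r\le R$. By (\ref{Sbound}) and
(\ref{u}), the column $\cS_{\cdot\,q}$ and the row $\bar\cS_{q\,\cdot}$
differ from $-z_r\oplus0$ and $z_r\oplus0$, respectively, by
$O(\varepsilon)$ in norm. The sites $q=M+1-r$ give the conjugate
contribution in the second summand. As $z_r$ has norm $O(r^{-1/2})$, we
obtain
\[
\bigl\|\cK-\cK_\infty\oplus\bar\cK_\infty\bigr\|_1
\le C\bigl(\varepsilon R^{1/2}+R^{-1}\bigr)=O(m^{-1/4})\,.
\]
The determinant is Lipschitz on sets bounded in trace norm. Hence
\[
\Delta_n=|\det(1+\cK_\infty)|^2+O(m^{-1/4})\,,
\]
and the constant depends on $k_F$ only.

To identify it, let $M\to\infty$ and then $b\to\infty$ at fixed $m$.
Then $\vt\to1$ and $E(m)\to m$. By (\ref{chi}), $D_m(a_0)$ tends to the
Toeplitz determinant with the symbol
$\chi_\infty(k-k_F)\chi_\infty(k+k_F)$, where
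$\chi_\infty(k)=e^{i(k-\pi)/2}$ for $0<k<2\pi$. This symbol has two pure
Fisher--Hartwig jumps, both with exponent $1/2$. By Ehrhardt's theorem
\cite[Theorem 1.1]{dik}, its determinant is asymptotic to
\[
|e^{ik_F}-e^{-ik_F}|^{1/2}\,G(\hf)^2G(\tfrac32)^2\,m^{-1/2}\,,\qquad
m\to\infty\,.
\]
Comparison with Lemma~\ref{l:exact} gives
$|\det(1+\cK_\infty)|^2=(2\sin k_F)^{1/2}$.
\end{proof}

It remains to add the two terms of (\ref{sectors}). Multiplying the
series for $\vt$ and $\bar\vt$, we get
\[
|\vt(x/2)|^2=\sum_{r\equiv r'\ ({\rm mod}\ 2)}(-\bar\omega)^r\,
e^{-\frac{\pi r^2M}{2b}}\,e^{-\frac{\pi(x-r'M)^2}{2Mb}}\,.
\]
The replacement of $x$ by $M-x$ supplies exactly the pairs $r,r'$ of
opposite parity. So $|\vt(x/2)|^2+|\vt((M-x)/2)|^2$ is $\Theta(x)$ times
a factor independent of $x$. Compare $x=m$ with $x=0$, and use the two
Lemmas. For $b\ge m^{7/8}$ this gives
\begin{equation}
D_m(a_0)+D_{M-m}(a_0)=A_\infty\Phi(m)\bigl(1+D_M(a_0)\bigr)
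\bigl(1+O(m^{-1/4})\bigr)\,,
\label{model}
\end{equation}
where $D_M(a_0)\ge0$. The factor $A_\infty\Phi(m)$ is the same in both
sectors. For this reason no asymptotics of the weights $Z^s$ will be
needed.

\section{Low temperatures}\label{s:low}

From now on $b$ is given by (\ref{xi}). We pass from $a_0$ to $a$ by
bounding the determinant along the complex line
\[
a_t=e^{ik}f_t\,,\qquad f_t=f_0+t(f-f_0)\,,\qquad t\in\mathbb C\,,
\]
and applying the Schwarz lemma. We shall use the inequality
\begin{equation}
|\det X|\le\exp\hf\bigl(\|X\|_2^2-n\bigr)
\label{HS}
\end{equation}
for an $n\times n$ matrix with Hilbert--Schmidt norm $\|X\|_2$. It holds
because $x\le e^{(x^2-1)/2}$ for each singular value $x$.

Let $b$ be large, $|\re k|\le\pi$ and $|\im k|\le7\pi/(8b)$. Put
$f_*(k)=\tanh\frac b2(k_F\mp k)$ for $\pm\re k\ge0$, and
$\zeta(k)=\exp(-cb\,||\re k|-k_F|)$ with a small $c$. Then
\begin{equation}
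|f-f_*|+|f_0-f_*|\le C\,\zeta(k)/b\,.
\label{lin}
\end{equation}
For $f_0$ this follows from (\ref{chi}). For $f$ in a small fixed
neighbourhood of $k_F$, the arguments of the two hyperbolic tangents
differ by $O(b|k-k_F|^2+|k-k_F|/b)$. The segment between these arguments
stays away from the poles, and $\tanh'$ on it is exponentially small in
$b|\re k-k_F|$. The point $-k_F$ is treated by symmetry. Elsewhere $f$
and $f_*$ are exponentially close to the same value $\pm1$.

By (\ref{lin}) and the Cauchy estimates, for $|t|\le b$ and
$|\im k|\le3\pi/(4b)$ we have
\begin{equation}
|f_t|^2\le|f_*|^2+C\,\frac{1+|t|}b\,\zeta(k)\,,\qquad
|f_t'|\le Cb\,\zeta(k)\,.
\label{ft}
\end{equation}
On the nodes $\Lambda_s$, one has $\sum\zeta(k)\le C(1+M/b)$ and
$\sum(1-f_*^2)\ge cM/b-C$. Hence $\sum(|f_t|^2-1)\le C-cM/b$ for
$|t|\le c_0b$, with a small constant $c_0$. Each row of $L(a_t)$ has
squared norm $M^{-1}\sum|f_t|^2$, so (\ref{HS}) gives
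\begin{equation}
|D_n(a_t)|\le Ce^{-c_1n/b}\,,\qquad 1\le n\le M\,,\quad |t|\le c_0b\,.
\label{crude}
\end{equation}
After decreasing $c_1$, the bound (\ref{crude}) with $t=1$ holds for
{\it all} $\be>0$. Indeed, for bounded $\be$ one has
$|D_n(a)|\le\tanh^n\be$ and $1/\xi=\log(1/\be)+O(1)$. We fix $K_0\ge2$
such that $c_1K_0\ge\pi$.

To improve the exponent in (\ref{crude}), we shift the contour. Let
$T_n(\phi)=(\hat\phi_{j-l})_{1\le j,l\le n}$, where
$\hat\phi_d=\frac1{2\pi}\int_{-\pi}^\pi\phi(k)e^{ikd}\dd k$. Suppose
that $\phi$ is analytic for $|\im k|\le\dl_1$, and let $0<\dl\le\dl_1$
and $n<M$. Since $L(\phi)_{jl}=\sum_p(-s)^p\hat\phi_{j-l+pM}$,
multiplication of the entries by $e^{\dl(j-l)}$ yields
\begin{gather}
D_n(\phi)=\det\bigl(T_n(\phi(\cdot+i\dl))+W\bigr)\,,\label{shift}\\
\|W\|_1\le\frac n{M-n}\;\frac{e^{\dl n-\dl_1(M-n)}}{1-e^{-\dl_1M}}\;
\max_\pm\int_{-\pi}^\pi|\phi'(k\pm i\dl_1)|\,\dd k\,,\label{W}
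\end{gather}
where $W$ collects the terms with $p\ne0$. To prove (\ref{W}), write for
$p>0$ and $d=j-l+pM$
\[
\hat\phi_d=\frac i{2\pi}\int_0^\infty\dd y
\int_{\im k=\dl_1}\phi'(k)\,e^{(ik-y)d}\,\dd k\,.
\]
The matrix $e^{\dl(j-l)+(ik-y)d}$ has rank one, and its trace norm is at
most $ne^{\dl n-(\dl_1+y)(pM-n)}$. Now integrate over $y$ and $k$, and
sum over $p$. For $p<0$ use the line $\im k=-\dl_1$.

\begin{lemma}\label{l:lin}
Let $m$ be large, $M\ge2m$, $b\ge m^{7/8}$ and $n\in\{m,M-m\}$. Then
\[
|D_n(a)-D_n(a_0)|\le C\,\frac{\max(m,b)}{b^2}\,e^{-m/\xi}\,,\qquad
|D_M(a)-D_M(a_0)|\le\frac Cb\,.
\]
\end{lemma}

\begin{proof}
We show that
\begin{equation}
|D_n(a_t)|\le Ce^{-m/\xi}\qquad{\rm for}\quad
|t|\le t_0\equiv c_0b^2/\max(m,b)\,.
\label{apriori}
\end{equation}
If $m\le b$ or $n\ge K_0m$, this follows from (\ref{crude}). Otherwise
$b\le m\le n\le K_0m$. Apply (\ref{shift}) to $a_t$ with
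\[
\dl=\frac{\pi m}{2bn}\,,\qquad \dl_1=\frac{3\pi}{4b}\,.
\]
Since $M-n\ge m$, the bounds (\ref{ft}) and (\ref{W}) give
$\|W\|_1\le C$. The matrix $T=e^\dl\,T_n(a_t(\cdot+i\dl))$ has the
symbol $e^{ik}f_t(k+i\dl)$, and $|f_*|\le1$ for $|\im k|\le\pi/(2b)$. By
(\ref{ft}),
\[
\|T\|\le C\,,\qquad
\|T\|_2^2\le n\bigl(1+C(1+|t|)/b^2\bigr)\le n+C\,.
\]
Consequently $\|T+e^\dl W\|_2^2\le n+C$, and (\ref{HS}) gives
$|D_n(a_t)|\le Ce^{-\dl n}=Ce^{-m/\xi}$. This proves (\ref{apriori}).

The function $D_n(a_t)$ is a polynomial in $t$, and
$t_0\ge c_0b^{6/7}>1$. The Schwarz lemma bounds the difference of its
values at $t=1$ and $t=0$ by $Ce^{-m/\xi}/t_0$. For $D_M$ we argue in
the same way from (\ref{crude}).
\end{proof}

By (\ref{lower}), the first error in Lemma~\ref{l:lin}, divided by
$\Phi(m)$, is at most $C\mu^{1/2}\max(m,b)/b^2\le Cm^{-5/16}$. So
(\ref{model}) remains true with $a$ in place of $a_0$. Multiplying by
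$Z^s$ and using (\ref{sectors}), we obtain
\begin{equation}
\cG(m)=A_\infty\Phi(m)\bigl(1+O(m^{-1/4})\bigr)\,,\qquad b\ge m^{7/8}\,.
\label{low}
\end{equation}

\section{Large distances}

Now let $m$ be large and $b\le2m^{7/8}$, so that
$B\equiv2+\be\le Cm^{7/8}$. This is the regime of the strong Szeg\H o
theorem, but its error has to be controlled uniformly in $\be$.

Put $\dl_1=1/B$, $\dl=\dl_1/(2K_0)$ and $y=\cos k-h$. In the strip
$|\im k|\le\dl_1$ one has $|\im\be y|\le1$, so $f/y$ is analytic and has
no zeros there. Moreover
$e^{ik}y=\hf(1-e^{i(k+k_F)})(1-e^{i(k-k_F)})$. For $0<\im k\le\dl_1$ it
follows that
\begin{equation}
\log a(k)=-\frac1\xi+\sum_{j\ge1}
\Bigl[\Bigl(\ell_j-\frac{2\cos jk_F}j\Bigr)e^{ijk}
+\ell_je^{-ijk}\Bigr].
\label{loga}
\end{equation}
On the lines $\im k\in[\dl/2,3\dl/2]$, with $x=||\re k|-k_F|$, we have
$|y|\ge c(\dl+x)$. Therefore
\[
|(\log a)'|=\Bigl|i-\frac{\be\sin k}{\sinh\be y}\Bigr|
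\le1+\frac{Ce^{-c\be x}}{\dl+x}\,,
\]
and the integral of this function over a period is bounded. Thus the
symbol $\phi(k)=e^{1/\xi}a(k+i\dl)$ satisfies
\begin{equation}
\log\phi=\sum_{j\ne0}l_je^{ijk}\,,\qquad
|l_j|\le\frac C{|j|}\,e^{-\dl|j|/2}\,.
\label{lj}
\end{equation}

For such a symbol, the Geronimo--Case--Borodin--Okounkov identity
\cite{gc,bo} states that
\[
\det T_n(\phi)={\cal E}\det(1-{\cal H}_n)\,,\qquad
{\cal E}=\exp\sum_{j\ge1}jl_jl_{-j}\,.
\]
Here ${\cal H}_n$ has the entries
$\sum_{r\ge1}\psi_{i+r}(\psi^{-1})_{-j-r}$ with $i,j\ge n$, where
$\psi=\exp(-\sum_j{\rm sgn}(j)\,l_je^{ijk})$ and the subscript $d$
denotes the coefficient of $e^{idk}$. By (\ref{loga}),
${\cal E}=2A(\be)\xi^{-1/2}$. By (\ref{lj}), the quantities
${\cal E}^{\pm1}$, $|\phi|^{\pm1}$ and $|\psi|^{\pm1}$ are at most $B^C$
for $|\im k|\le\dl/4$. Hence $\|{\cal H}_n\|_1\le B^Ce^{-\dl n/2}$,
which for $n\ge m$ is smaller than any power of $1/m$.

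The same estimates apply to the symbol $|\phi|^2$. Write $T=T_n(\phi)$
and $U=T_n(|\phi|^2)$, with $n\ge m$. Then $\det U\le B^C$ and
$U\ge B^{-C}$. Since $T^*T\le U$, the matrix $TU^{-1/2}$ is a
contraction, and its determinant has modulus at least $B^{-C}$. Each of
its singular values is then at least $B^{-C}$, so $\|T^{-1}\|\le B^C$.

Let $n\in\{m,M-m\}$ and $n\le K_0m$, and apply (\ref{shift}) to
$e^{1/\xi}a$. The derivative of this symbol is $O(B)$ in the strip,
because $e^{1/\xi}\le C/\min(1,\be)$. Thus (\ref{W}) gives
$\|W\|_1\le CBe^{-m/(2B)}$. Writing
$\det(T+W)=\det T\,\det(1+T^{-1}W)$, we conclude that
\[
D_n(a)=2A(\be)\,\xi^{-1/2}e^{-n/\xi}\bigl(1+O(m^{-1})\bigr)\,.
\]
If instead $n=M-m>K_0m$, then both $D_n(a)$ and $e^{-n/\xi}$ are
$O(e^{-2m/\xi})$, by (\ref{crude}) and the choice of $K_0$. They are
negligible, since ${\cal E}^{\pm1}\le B^C$ and $m/\xi\ge cm^{1/8}$.
Likewise, (\ref{crude}) gives $D_M(a)=O(m^{-1})$. From (\ref{sectors})
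and (\ref{far}) we obtain
\begin{equation}
\cG(m)=A(\be)\,\Phi(m)\bigl(1+O(m^{-1})\bigr)\,,\qquad b\le2m^{7/8}\,.
\label{high}
\end{equation}

For large $\be$, both (\ref{low}) and (\ref{high}) apply at
$m=\lfloor b^{8/7}\rfloor$, $M=2m$. Comparing them gives
$A(\be)=A_\infty+O(b^{-2/7})$. In the range of (\ref{low}) one has
$b^{-2/7}\le m^{-1/4}$, so $A_\infty$ may be replaced there by $A(\be)$.
This completes the proof of the Theorem.

\section{Random walks}

Let $h=0$ and let $M$ be even, and regard a down spin as a walker. Then
$-2H_0$ is the adjacency matrix of the random turns model
\cite{bog,bm1}. Consider the numbers
\[
\cN_K(m)=\Tr\bigl(\si^+_{m+1}(-2H_0)^K\si^-_1\bigr)\,,\qquad
\cN_K=\Tr(-2H_0)^K\,.
\]
The first counts the $K$-step histories from $X\cup\{1\}$ to
$X\cup\{m+1\}$, summed over all sets $X$ of virtual walkers that avoid
the sites $1$ and $m+1$. The second counts all closed $K$-step
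histories. The trace studied in Ref.~\cite{bm1} is
\[
\widetilde F_{m+1;\,1}(\lambda)=\sum_{K\ge0}\cN_K(m)\frac{(\lambda/2)^K}{K!}
=\hf\,Z\,\cG(m)\Big|_{\be=\lambda}\,.
\]
The Theorem thus evaluates it for all $\lambda>0$ and $M\ge2m$, with $Z$
given by (\ref{sectors}). We now extract the coefficients. Put
\[
{\sf e}(\be)=\frac1{4\pi}\int_{-\pi}^\pi\cos k\,
\tanh\frac{\be\cos k}2\,\dd k\,.
\]
This function is increasing, and ${\sf e}(\be)=1/\pi+O(\be^{-2})$ as
$\be\to\infty$.

\begin{proposition}
Fix $C_0>0$. Let $M$, $K$ and $m$ be even, with $m$ large, $m\le M/2$,
$m\le C_0K/M$ and $K\le M^3$. Define $\be$ by $M\be\,{\sf e}(\be)=K$.
Then
\[
\frac{\cN_K(m)}{\cN_K}=\frac12\,A(\be)\,\Phi(m)
\bigl(1+O(m^{-1/4})\bigr)\,,
\]
where the constants depend on $C_0$ only.
\end{proposition}

\begin{proof}
The assumptions imply $cm\le\be\le CM^2$. Put $\bar E=M{\sf e}(\be)$ and
$Y=-H_0/\bar E$, and let $O$ be either $1$ or $\si^-_1\si^+_{m+1}$.
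Conjugation by the product of $\si^z_j$ over even $j$ preserves $O$ and
reverses the sign of $H_0$. Hence
\[
\Tr\bigl(O(-2H_0)^K\bigr)=2(2\bar E)^K\,\Tr\bigl(OY_+^K\bigr)\,,
\]
where $Y_+$ is the positive part of $Y$. For all real $y$,
\[
0\le e^{K(y-1)}-y_+^K\le4K(y-1)^2e^{K(y-1)}\,.
\]
The upper bound is immediate for $y\le\hf$. For $y\ge\hf$ it follows
from $y-1-\log y\le(y-1)^2$. Since $e^{KY}=e^{-\be H_0}$ and
$\|O\|\le1$, we get
\begin{equation}
\Tr\bigl(O(-2H_0)^K\bigr)=2\Bigl(\frac{2\bar E}e\Bigr)^KZ\,
\bigl(\langle O\rangle+r_O\bigr)\,,\quad
|r_O|\le\frac{4K}{\bar E^2}\bigl\langle(H_0+\bar E)^2\bigr\rangle\,,
\label{depois}
\end{equation}
where the brackets denote the thermal average.

By (\ref{sectors}), $Z\ge\hf(Z^++Z^-)$. Dropping the parity projectors,
we bound the last average in (\ref{depois}) by twice the larger of the
free-fermion averages of $(H^s+\bar E)^2$. The variance of $H^s$ is
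\[
\sum_{k\in\Lambda_s}\frac{\cos^2k}{4\cosh^2(\frac\be2\cos k)}
\le\frac C{\be^2}\Bigl(1+\frac M\be\Bigr).
\]
Its mean is
$-\hf\sum_{k\in\Lambda_s}\cos k\tanh(\frac\be2\cos k)=-\bar E+O(1/M)$,
because the second derivative of the summand is bounded in $L^1$
uniformly in $\be$. Therefore
\[
|r_O|\le C\Bigl(\frac1{M\be}+\frac1{\be^2}+\frac\be{M^3}\Bigr)\le\frac Cm\,.
\]
On the other hand, $\langle\si^-_1\si^+_{m+1}\rangle=\hf\cG(m)\ge
cm^{-1/2}$ by the Theorem and (\ref{lower}). It remains to divide the
two instances of (\ref{depois}) and to apply (\ref{main}).
\end{proof}

In this regime $b\sim\be\sim\pi K/M$. In particular, if $M\to\infty$
with $K/M^2\to\kappa>0$ and $m/M\to x\in(0,\hf]$, then, with $\Psi$ as
in (\ref{torus}),
\[
\sqrt M\;\frac{\cN_K(m)}{\cN_K}\;\longrightarrow\;
\frac{G(\hf)^2G(\frac32)^2}{\sqrt2}\;\Psi(x,\pi\kappa)\,.
\]
For $M\ll K\ll M^2$ and $m$ of the order of $K/M$, the ring is
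effectively infinite, and
\[
\frac{\cN_K(m)}{\cN_K}\;\sim\;\frac{G(\hf)^2G(\frac32)^2}{\sqrt2}\,
\Bigl(\frac KM\,\sinh\frac{mM}K\Bigr)^{-1/2}.
\]
Thus the relative number of histories with a displacement $m$ passes
from a power law to exponential decay when $m$ reaches $K/M$, the number
of steps per site.

\end{document}
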